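\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\ee}{\mathsf e}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bS}{\mathbf S}
\newcommand{\bF}{\mathbf F}
\newcommand{\sS}{\mathsf S}
\newcommand{\sN}{\mathsf N}
\newcommand{\hH}{\widehat H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
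\begin{center}
{\Large\bf Verlinde's scalar product for Virasoro conformal blocks on the once-punctured torus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:}
We prove Verlinde's formula for the scalar product of Virasoro conformal blocks on the once-punctured torus, for every central charge $c>25$ and every external weight above $(c-1)/24$. Integrating two blocks over Teichm\"uller space against the timelike Liouville correlator gives a delta function divided by the DOZZ spectral density. The identity is exact. Moreover, the holomorphic functions for which the integral converges absolutely are precisely the square integrable superpositions of blocks.

\tableofcontents

\section{Introduction}

K\"ahler quantization represents states by holomorphic sections of a line bundle, and their scalar product by an integral over phase space. On the upper half-plane $\HH$, with $\tau=x+iy$ and $q=e^{2\pi i\tau}$, the model for such a statement is the elementary identity
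\begin{equation}
\int_\HH q^{P^2}\,\overline{q^{P'^2}}\;\frac{4\,dx\,dy}{\sqrt y}=\frac{\delta(P-P')}{P^2}.
\end{equation}
H.~Verlinde \cite{V} proposed that Teichm\"uller space $\mathcal T$ is quantized in the same way, with Virasoro conformal blocks $\mathcal F_P$ of central charge $c$ in place of the exponentials. The weight is the ghost partition function times a correlator of central charge $26-c$. Collier, Eberhardt and Zhang \cite[Section 2.3]{CEZ} identified this correlator with that of timelike Liouville theory \cite{RS}, and conjectured that
\begin{equation}\label{conj}
\int_{\mathcal T} Z_{bc}\,Z_{\rm timelike}\;\mathcal F_P\,\overline{\mathcal F_{P'}}=\frac{\delta(P-P')}{\rho(P)},
\end{equation}
where $\rho$ is the spectral density of ordinary Liouville theory. This formula underlies their approach to three-dimensional gravity. They computed the case of the three-punctured sphere, where $\mathcal T$ is a point, and gave physical arguments in general.

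The right-hand side of \eqref{conj} is now well understood. Building on \cite{GKRV,GRW}, the work \cite{BGKRX} constructs the blocks for $c>25$ and shows that the mapping class group acts unitarily for the scalar product \emph{defined} by $\rho$. To our knowledge, the left-hand side has not been evaluated rigorously for any surface with moduli, nor shown to converge. Its integrand is given by series at one cusp, whereas $\mathcal T$ has infinitely many. (The comparison with the combinatorial quantization of $\mathcal T$ \cite{CF,K,T}, also called Verlinde's conjecture, is a different statement.)

In this article we prove \eqref{conj} for the once-punctured torus. Here $\mathcal T=\HH$ and $Z_{bc}=|\eta|^4$. Theorem \ref{main} states that a holomorphic function $f$ is a square integrable superposition of the functions $\eta\mathcal F_P$ if and only if Verlinde's integral converges absolutely on it, and that the two norms then agree. The argument is organized as follows.

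In Section \ref{s2}, we recall the blocks and the two Liouville theories. The deep result that we take from the literature is Theorem \ref{known}: the unitarity of the modular transformation and Teschner's formula for its kernel.

In Section \ref{s3}, we show that the suitably normalized modular transformation is a contraction for complex external momentum. This yields an operator inequality modelled on the identities of McShane and Mirzakhani \cite{McS,Mi}. The summation over the Farey triangulation follows Bowditch's proof of the classical identity \cite{Bo}.

In Section \ref{s4}, a count of von Neumann dimensions turns the inequality into an equality. We deduce that the blocks span an explicit weighted Bergman space.

In Section \ref{s5}, we identify the weight that gives the exact scalar product, by a modular covariant version of the Post--Widder inversion formula. Modular covariance of the timelike correlator is not assumed and comes out of the proof. Section \ref{s6} gives two examples, and the appendices contain the longer computations.

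We do not treat other surfaces or the range $1<c\le25$, and we do not claim that the timelike correlator is pointwise positive.

\section{Conformal blocks and Liouville theory}\label{s2}

\subsection{Notations}

We fix $0<b<1$ and $p>0$ and set
\[
Q=b+b^{-1},\quad c=1+6Q^2,\quad \alpha=\tfrac Q2+ip,\quad h=\tfrac{Q^2}4+p^2,\quad k=h+\tfrac12>\tfrac32 .
\]
We write $q^E=e^{2\pi iE\tau}$ and $\ee(z)=e^{2\pi bz}$. A sign $\pm$ in the argument of $\Gamma_b$ or $S_b$ means a product over all choices. The constant $C$, and those implied by $\lesssim$, may depend on $b$, $p$ and on auxiliary parameters that have been fixed.

Let $\Gamma_b$ be the Barnes double gamma function and $S_b(z)=\Gamma_b(z)/\Gamma_b(Q-z)$. The latter is holomorphic and non-zero for $0<\re z<Q$. It satisfies $S_b(z+b)=2\sin(\pi bz)S_b(z)$ and $|S_b(u+iv)|\asymp e^{\pi(u-Q/2)|v|}$ as $|v|\to\infty$. The function $s_b(z)=S_b(\frac Q2+iz)$ obeys
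\begin{equation}\label{sb}
s_b(z)s_b(-z)=1,\qquad \overline{s_b(z)}=\frac1{s_b(\bar z)},\qquad \frac{s_b(z-\frac{ib}2)}{s_b(z+\frac{ib}2)}=2\cosh\pi bz .
\end{equation}
Its standard integral representation gives, for real $z$,
\begin{equation}\label{logs}
\frac1{2\pi i}(\log s_b)'(z)=\frac12\,\E|z+\xi|,\qquad \E\, e^{2it\xi}=\frac{t^2}{\sinh(bt)\sinh(t/b)} .
\end{equation}
Here $\xi$ is a sum of two independent logistic variables. It is symmetric, its variance is $(b^2+b^{-2})/12$, and $\mathbb P(\xi>z)\asymp e^{-2\pi bz}$ for $z\geq0$.

\begin{definition}[Spectral density]
Let
\[
m(P)=4\sinh(2\pi bP)\sinh(2\pi P/b),\qquad \chi_p(P)=\frac{\Gamma_b(\frac Q2-ip\pm2iP)}{\Gamma_b(Q\pm2iP)},\qquad \rho=m\,\chi_p\,\chi_{-p}.
\]
With $E=P^2$, we define $\varrho$ by $\varrho(E)\,dE=\rho(P)\,dP$.
\end{definition}

Up to a constant, $\rho$ is the DOZZ density of the torus one-point function. The function $1/\varrho$ is holomorphic off $(-\infty,0]$. By Barnes' asymptotic expansion,
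\begin{equation}\label{rho}
|1/\varrho(E)|\lesssim |E|^{-1/2}(1+|E|)^{3/2-k}\qquad(|\arg E|\le 3\pi/4).
\end{equation}
The reverse bound holds for $E>0$, and $\sqrt E/\varrho(E)$ has a positive limit at $0$.

\subsection{Blocks with central charges $c$ and $26-c$}

\begin{definition}[Blocks]
The torus block with external weight $h$ and internal weight $\frac{Q^2}4+E$ is $F_E/\eta$, where $F_E(\tau)=q^E\sum_{n\ge0}H_n(E)q^n$, $H_0=1$ and \cite{FL,HJS}
\begin{equation}\label{rec}
H_n(E)=\sum_{rs\le n}\frac{R_{rs}\,H_{n-rs}(E_{rs}+rs)}{E-E_{rs}},\qquad E_{rs}=-\frac{(rb+s/b)^2}4 .
\end{equation}
The constants $R_{rs}$ are recalled in Appendix \ref{A}. The timelike coefficients $\hH_n(E)$ are obtained by the substitution $(b,p,E)\to(ib,ip,-E)$. They correspond to central charge $26-c$ and external weight $1-h$. We write $\hH(E;q)=\sum_n\hH_n(E)q^n$.
\end{definition}

For rational $b^2$ these coefficients are defined by continuity. They are rational in $E$, of degree at most $n^2$. The poles of $H_n$ lie in $(-\infty,-1]$, and those of $\hH_n$ in $(-\infty,0]$. The next lemma is proved in Appendix \ref{A}.

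\begin{lemma}\label{dual}
(i) For $n\ge1$, one has $\sum_{j=0}^nH_j(E)\hH_{n-j}(E+n)=0$.

(ii) For each $\varepsilon>0$, one has $|\hH_n(E)|\lesssim e^{C\sqrt n}$ uniformly for $\re\sqrt E\ge\varepsilon$.
\end{lemma}

We shall convert mean bounds into pointwise ones as follows.

\begin{lemma}\label{sup}
Fix $a\ge0$. Let $r$ be a rational function of degree at most $N$, with $N\geq2$, whose poles are real and at distance at least $1$ from $I=[j,j+1]$. Then $\sup_I|r|^2\lesssim N^C\int_I|r(E)|^2(E-j)^a\,dE$.
\end{lemma}

\begin{proof}
Cut $I$ into $N$ equal intervals. On each of them the denominator varies by a bounded factor. Apply Nikolskii's inequality with a Jacobi weight to the numerator.
\end{proof}

\subsection{The spacelike theory}

\begin{definition}[Space of blocks]
Let $\cH$ be the Hilbert space of functions
\[
f=\int_0^\infty\tilde f(E)F_E\,dE,\qquad \|f\|^2=\int_0^\infty|\tilde f(E)|^2\frac{dE}{\varrho(E)}<\infty .
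\]
\end{definition}

In distributional notation, $\langle F_{P^2},F_{P'^2}\rangle=\delta(P-P')/\rho(P)$. The group $\Gamma=PSL_2(\mathbb Z)$ acts projectively on functions on $\HH$ by $Sf(\tau)=(-i\tau)^{-k}f(-1/\tau)$ and $Tf(\tau)=f(\tau+1)$. One has
\begin{equation}\label{ST}
S^2=1,\qquad (ST)^3=e^{i\pi k/2}.
\end{equation}

\begin{theorem}[Known results]\label{known}
Let $p$ be real and non-zero.

(i) The series $F_{P^2}$ converges on $\HH$ for almost every $P>0$, and $\int_0^\infty|F_{P^2}(\tau)|^2\rho(P)\,dP$ is finite and continuous in $\tau$.

(ii) The operators $S$ and $T$ are unitary on $\cH$.

(iii) Identify $\cH$ with $L^2(\R_+,m\,dP)$ by $f=\int g(P)\chi_p(P)F_{P^2}\,m(P)dP$. Then $S$ becomes the operator $\bS_p$ given, for compactly supported $g$, by
\[
\bS_pg(P')=\frac{\sqrt2}{S_b(\alpha)}\int_0^\infty\mathcal R(P,P')g(P)m(P)dP,\qquad
\mathcal R(P,P')=\int_\R e^{4\pi iPt}S_b\!\left(\tfrac\alpha2\pm iP'\pm it\right)dt .
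\]
\end{theorem}

For (i) and (ii), see \cite{GKRV} and \cite[Theorem 1.2 and Appendix C]{BGKRX}. Part (iii) is Teschner's formula \cite{T}, in the normalization of \cite{Eb}. Its rigorous derivation is due to \cite{GRS} and rests on \cite[Section 11]{GRW}.

Integrating (i) over $x\in[0,1]$ and using Lemma \ref{sup} gives $|H_n(E)|\lesssim e^{\delta(E+n)}$ for $E\ge0$ and any fixed $\delta>0$. Hence each $f\in\cH$ has a Fourier representation $f=\int_0^\infty\hat f(E)q^EdE$. By Lemma \ref{dual}(i),
\begin{equation}\label{inv}
\hat f(E)=\sum_{0\le n<E}H_n(E-n)\tilde f(E-n),\qquad \tilde f(E)=\sum_{0\le n<E}\hH_n(E)\hat f(E-n).
\end{equation}
We use the second formula to define $\tilde f$ for any function with such a Fourier representation.

\subsection{The timelike theory}

\begin{definition}[Timelike correlator]
The timelike one-point function is $Z_{\rm timelike}=w/|\eta|^2$, where
\begin{equation}\label{w}
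w(\tau)=8\int_{\R+i\varepsilon}\frac{(i\widehat P)^2}{\rho(i\widehat P)}\,e^{-4\pi y\widehat P^2}\,\hH(-\widehat P^2;q)\,\hH(-\widehat P^2;\bar q)\,d\widehat P .
\end{equation}
\end{definition}

Up to a constant, this is the usual definition \cite{RS,CEMR}. The factors of $\eta$ cancel in \eqref{conj}, whose left-hand side becomes $\int_\HH wF_{P^2}\overline{F_{P'^2}}\,dx\,dy$.

The shift equation of $\Gamma_b$ shows that $1/\rho$ grows at most exponentially in $\re P\ge\varepsilon$. Together with Lemma \ref{dual}(ii), this shows that \eqref{w} converges and is real analytic. It also allows us to bend the contour. With $E=-\widehat P^2$, we obtain $w=\sum_{n,n'\ge0}w_{nn'}$, where
\begin{equation}
w_{nn'}(\tau)=q^n\bar q^{\,n'}\,\frac2i\int_{\mathcal C}e^{4\pi yE}\,t_{nn'}(E)\,dE,\qquad t_{nn'}=\frac{\hH_n\hH_{n'}}{\varrho}.
\end{equation}
The contour $\mathcal C=E_0+e^{\pm3\pi i/4}\R_+$ is oriented upwards, and $E_0>0$ is arbitrary.

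Throughout, $N$ denotes $\max(n,n')$. Take $E_0=1/y$ if $N=0$, and $E_0=\max(1/4,1/y)$ otherwise. Then \eqref{rho} and Lemma \ref{dual}(ii) give
\begin{equation}\label{wb}
|w_{nn'}|\lesssim e^{C\sqrt N-\pi Ny}\,y^{k-2},\qquad w=C_0\,y^{-1/2}(1+o(1))\quad(y\to\infty),
\end{equation}
with $C_0>0$. Finally, Cauchy's formula gives
\begin{equation}\label{lap}
\int_0^\infty q^{-n}\bar q^{\,-n'}w_{nn'}\,e^{-4\pi yE}dy=t_{nn'}(E)\qquad(E>0).
\end{equation}

\section{An operator McShane inequality}\label{s3}

In this section $p$ varies. For a cusp $v=\gamma\infty$, we write $f_v=\gamma^{-1}f$. The moduli of $\hat f_v$ and $\tilde f_v$ depend only on $v$.

\begin{definition}[Gap function]
For $P\geq0$, let
\[
D(P)=p+\tfrac12\E|p-2P+\xi|-\tfrac12\E|p+2P+\xi|=\E(p-2P+\xi)_+-\E(-p-2P+\xi)_+ .
\]
\end{definition}

For $p>0$, one has $D(P)\asymp e^{-4\pi bP}$ and, by the symmetry of $\xi$,
\begin{equation}\label{intD}
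\int_0^\infty D(\sqrt E)\,dE=\frac{\E(p+\xi)^3}{12}=p\,\frac{k-1}{12}.
\end{equation}

\begin{theorem}[McShane inequality]\label{mcs}
For $p>0$ and $f\in\cH$,
\[
\sum_{v\in\mathbb Q\cup\{\infty\}}\int_0^\infty D(\sqrt E)\,|\tilde f_v(E)|^2\frac{dE}{\varrho(E)}\le p\,\|f\|^2 .
\]
\end{theorem}

\subsection{The modular kernel in shear coordinates}

On $L^2(\R,dt)$, let $\bx=t$, $\by=\frac i{2\pi}\partial_t$ and $\bz=-\frac12(\bx+\by)$, so that $[\bz,\bx]=\frac1{4\pi i}$. Let $\cD$ be the span of the functions $t^ne^{-at^2+a't}$ with $\re a>0$. With $\lambda=\ee(p)$, consider the operators
\[
\Lambda=\ee(\bx)+\ee(-\bx)+\ee(\by),\qquad \Lambda'_p=\lambda^{-1/2}\beta_++\lambda^{1/2}\beta_-,
\]
where $\beta_+=\ee(\bz+\bx)$ and $\beta_-=\ee(\bz-\bx)+\ee(-\bz-\bx)$. These are the length operators of two curves meeting once \cite{CF,K}. Both are essentially self-adjoint on $\cD$ (see Appendix \ref{B}).

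\begin{proposition}\label{model}
There are a unitary map $\cW:L^2(\R)\to L^2(\R_+,m\,dP)$ and a unitary involution $\bF$ of $L^2(\R)$, both independent of $p$, such that
\[
\cW\Lambda\cW^{-1}=2\cosh2\pi bP,\qquad \cW^{-1}\bS_p\cW=e^{-2\pi ip\bz}\bF,\qquad \Lambda_p'=(e^{-2\pi ip\bz}\bF)\,\Lambda\,(e^{-2\pi ip\bz}\bF)^{-1}.
\]
\end{proposition}

The identification of $\mathcal R$ with a matrix coefficient of quantum Teichm\"uller theory goes back to \cite{T}, and a $GL_2$ version is proved in \cite{DKKSS}. We need the exact dependence on $p$, so we give a proof in Appendix \ref{B}. The proposition also defines $\bS_0$ by continuity.

\subsection{Monotonicity in the external momentum}

For real $p$, define the unitary operator
\[
V(p)=e^{-i\pi p^2/2}\,s_b(2P-p)\,\bS_p\,s_b(2P+p).
\]
The space $\cH$ depends only on $p^2$, and $\chi_{-p}/\chi_p=s_b(2P+p)/s_b(2P-p)$. It follows that $V(-p)=V(p)$.

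\begin{proposition}\label{mono}
The function $V$ extends holomorphically to $|\im p|<b/2$. For $p>0$, one has $\frac1{2\pi i}V(p)^{-1}V'(p)\ge0$.
\end{proposition}

\begin{proof}
On $\cD$ one has
\begin{equation}\label{conjL}
\ee(\bz/2)\,\Lambda\,\ee(\bz/2)=\Lambda_0'\ge2\,\ee(\bz).
\end{equation}
Thus $\bF\cW^{-1}$ maps compactly supported functions into the domain of $\ee(\bz/2)$. For bounded and compactly supported $g_1,g_2$, Proposition \ref{model} then continues $\langle V(p)g_1,g_2\rangle$ to the closed strip $0\le\im p\le b/2$, with at most exponential growth.

Let us estimate $V$ at $p+ib/2$, with $p$ real and $\lambda=\ee(p)$. Define positive operators $\mathbf P,\mathbf P'$ by $\Lambda=2\cosh2\pi b\mathbf P$ and $\Lambda_p'=2\cosh2\pi b\mathbf P'$. Put
\[
u=e^{-2\pi ip\bz}\bF\cW^{-1}s_b(2P+p+\tfrac{ib}2)g .
\]
By \eqref{sb}, one has $\|V(p+\frac{ib}2)g\|^2=\langle u,Xu\rangle$ and $\|g\|^2=\langle u,X'u\rangle$, for the quadratic forms
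\[
X=\ee(\bz/2)\big[\Lambda+(\lambda-1)\ee(-\mathbf P)\big]\ee(\bz/2),\qquad
X'=\lambda^{1/2}\big[\Lambda_p'-(1-\lambda^{-1})\ee(-\mathbf P')\big].
\]
It is enough to compare them on $\cD$, which is a form core for $X'$.

The function $2\cosh2\pi bP\mapsto \ee(-P)$ is the Stieltjes transform of the semicircle law, so it is operator decreasing. Since $\Lambda\ge2\cosh2\pi b\bx$ and $\Lambda_p'\ge2\cosh2\pi b(\bx+\bz-p/2)$, we obtain
\[
\ee(-\mathbf P)\le\ee(-\bx),\qquad \ee(-\mathbf P')\le\lambda^{1/2}\ee(-\bx-\bz).
\]
For $p\ge0$, these bounds and \eqref{conjL} give
\[
X\le\Lambda_0'+(\lambda-1)\,\ee(\bz-\bx)\le X'.
\]
Hence $\|V(p+\frac{ib}2)\|\le1$. For $p<0$, one has $X\le\Lambda_0'\le\lambda^{-1}X'$.

By the three lines theorem applied to $e^{-p^2}V(p)$, the function $V$ is locally bounded in the strip. Evenness extends it holomorphically to $|\im p|<b/2$, and $V(\bar p)^*V(p)=1$ there by analytic continuation. Using evenness again, $V$ is unitary for imaginary $p$.

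Thus $\|V\|\le1$ on the boundary of the half-strip $\re p\ge0$, $0\le\im p\le b/2$. By the Phragm\'en--Lindel\"of principle, the same holds inside. Differentiating $\|V(p+it)g\|^2\le\|g\|^2$ at $t=0$ proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{mcs}}

Let $\sN=s_b(2P)^{-1}\exp(\pi i\int_0^pD\,dp)$. By \eqref{logs}, one has $\sN^2s_b(2P-p)s_b(2P+p)=e^{i\pi p^2}$. Hence $\sS=e^{-i\pi p^2/2}\,\sN V\sN$ is the conjugate of $\bS_p$ by a unimodular function of $P$. It satisfies \eqref{ST} with $T=e^{2\pi iP^2}$, and it is norm differentiable in $p$. Set
\[
G=\frac p2+\frac1{2\pi i}\,\sS\,\partial_p\sS,\qquad U=\sS T .
\]
Differentiating \eqref{ST}, with $\partial_pk=2p$, gives
\begin{equation}\label{tri}
G+\sS G\sS=p,\qquad G+UGU^{-1}+U^2GU^{-2}=p .
\end{equation}
Moreover $\frac1{2\pi i}V^{-1}V'=\sN\,(G-\frac12D-\frac12\sS D\sS)\,\sN^{-1}$. Proposition \ref{mono} therefore says that $G\ge\frac12(D+\sS D\sS)$.

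The group $\Gamma$ acts simply transitively on the oriented edges of the Farey triangulation. Attach $G$ to the edge $(\infty,0)$ and $D$ to the cusp $\infty$, and transport them by conjugation. This gives operators with $G_{(u,v)}\ge\frac12(D_u+D_v)$.

By \eqref{tri}, the two orientations of an edge sum to $p$, and so do the three edges of an oriented triangle. A polygon made of $n$ triangles has $n-1$ interior edges, so its boundary edges also sum to $p$. Each vertex lies on two boundary edges, and hence $\sum_vD_v\le p$ over the vertices of the polygon. Exhausting the triangulation concludes the proof.\qed

\section{The space of blocks as a Bergman space}\label{s4}

From now on $p>0$ is fixed.

\subsection{Definitions}

\begin{definition}[Bergman spaces]
Let $Y(\tau)=\max_{\gamma\in\Gamma}\im\gamma\tau$ and $\omega=y^{k-2}Y^{3/2-k}$. We denote by $\cA$ and $\cB$ the spaces of holomorphic functions in $L^2(\HH,\omega\,dx\,dy)$ and $L^2(\HH,y^{k-2}dx\,dy)$ respectively.
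\end{definition}

The group $\Gamma$ acts unitarily on both spaces, and the inclusion $\cB\subset\cA$ is bounded. One has $\|f\|_\cB^2=C\int|\hat f|^2E^{1-k}dE$. If $\mathcal U\subset\{y\ge\sqrt3/2\}$ is the union of the integer translates of the standard fundamental domain, then
\[
\|f\|_\cA^2=\sum_v\int_{\mathcal U}|f_v|^2y^{-1/2}dx\,dy .
\]

\begin{lemma}\label{loc}
For $f\in\cA$, $\delta\le1$ and $R\ge1$,
\[
\sum_v\int_{y>\delta}|f_v|^2\frac{dx\,dy}{\sqrt y}\lesssim\delta^{-C}\|f\|_\cA^2,\qquad
\sum_v\int_0^{R^2}|\hat f_v|^2\frac{dE}{\sqrt E}\lesssim R^C\|f\|_\cA^2 .
\]
\end{lemma}

\begin{proof}
Since $Y\le\max(y,1/y)$, one has $\omega\ge\delta^{2k-3}y^{-1/2}$ for $y>\delta$. A point of $\HH$ lies in $O(1/\delta)$ of the horoballs $\{\im\gamma^{-1}\tau>\delta\}$. This proves the first bound. The Paley--Wiener theorem then provides $\hat f_v$, and the second bound follows from Plancherel's formula with $\delta=R^{-2}$.
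\end{proof}

We use the standard dimension theory of Hilbert modules over the twisted group von Neumann algebra of $\Gamma$ \cite{GHJ,Ra}. The facts we need are the following.
\begin{itemize}
\item Dimension is additive, and $\tr A^*A=\tr AA^*$ for equivariant maps. A bounded equivariant injection $M\to M'$ gives $\dim M\le\dim M'$. If both dimensions are finite and equal, its range is dense.
\item If $\sum_{\gamma}|\langle g,\gamma f\rangle|^2\le B\|g\|^2$ for all $g$, then $\|\Pi f\|^2\le B\tr\Pi$ for every invariant projection $\Pi$.
\item Let $\operatorname{Ind}(I)=\bigoplus_vL^2(I)$ be induced from the action of $T$ by $e^{2\pi iE}$, for $I\subset\R_+$. A positive equivariant operator whose diagonal block is multiplication by $\phi$ has trace $\int_I\phi\,dE$. In particular $\dim\operatorname{Ind}(I)=|I|$.
\item One has $\dim\cB=\frac{k-1}{4\pi}\cdot\frac\pi3=\frac{k-1}{12}$.
\end{itemize}

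\subsection{Equality of dimensions}

Define $\Xi:\cH\to\operatorname{Ind}(\R_+)$ by $\Xi f=\big(\sqrt{D/(p\varrho)}\,\tilde f_v\big)_v$. It is injective and equivariant, and it is a contraction by Theorem \ref{mcs}.

\begin{proposition}\label{dim}
The map $\Xi$ is an isometry. Both $\cH$ and $\cB$ are boundedly and densely included in $\cA$.
\end{proposition}

\begin{proof}
Let $f\in\cH$. For $E<1$, one has $\hat f=\tilde f$ and $E^{-1/2}\lesssim1/\varrho$. For $E>1$, \eqref{inv} and the bound on $H_n$ give
\[
|\hat f(E)|^2\lesssim e^{2E}\sum_{n<E}e^{-(E-n)}\frac{|\tilde f(E-n)|^2}{\varrho(E-n)}.
\]
Therefore
\[
\int_{\mathcal U}|f|^2\frac{dx\,dy}{\sqrt y}\lesssim\int_0^\infty|\hat f|^2e^{-2\pi E}\frac{dE}{\sqrt E}\lesssim\int_0^\infty e^{-E}|\tilde f|^2\frac{dE}\varrho\lesssim\int_0^\infty D|\tilde f|^2\frac{dE}\varrho .
\]
Summing over the cusps with Theorem \ref{mcs} shows that $\cH\subset\cA$ boundedly.

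Next, by Lemma \ref{loc}, the map $f\mapsto(E^{-1/4}\hat f_v)_v$ is bounded from $\cA$ to $\operatorname{Ind}((0,\varepsilon))$. For $f$ in its kernel, each $\hat f_v$ vanishes on $(0,\varepsilon)$. Plancherel's formula then gives $\int_{\mathcal U}|f_v|^2y^{k-2}\lesssim_\varepsilon\int_{y>1/2}|f_v|^2y^{-1/2}$. So this kernel is boundedly included in $\cB$, and $\dim\cA\le\dim\cB+\varepsilon$ for every $\varepsilon>0$.

The diagonal block of $\Xi\Xi^*$ is $D/p$. By \eqref{intD},
\[
\frac{k-1}{12}=\tr\Xi^*\Xi\le\dim\cH\le\dim\cA\le\dim\cB=\frac{k-1}{12}.
\]
All these inequalities are thus equalities. The trace is faithful, so $\Xi^*\Xi=1$, and both inclusions have dense range.
\end{proof}

The common dimension is twice the quantum volume of the one-holed torus in \cite{CEMR}.

\subsection{Equality of the spaces}

\begin{theorem}\label{HA}
One has $\cH=\cA$, with equivalent norms.
\end{theorem}

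\begin{proof}
Let $\sigma$ be the infimum of the $a>0$ such that $|\hH_n(E)|\lesssim e^{a\sqrt E}$ for all $0\le n<E$. It is finite by Lemma \ref{dual}(ii). For $a>\sigma$, \eqref{inv}, \eqref{rho} and Lemma \ref{loc} give
\begin{equation}\label{low}
\sum_v\int_0^{R^2}|\tilde f_v|^2\frac{dE}\varrho\le C_ae^{2aR}\|f\|_\cA^2\qquad(f\in\cA,\ R\geq 0).
\end{equation}
We first show that $\sigma=0$.

Let $\iota:\cH\to\cA$ be the inclusion and $t=2C_ae^{2aR}$. Let $\Pi$ be the spectral projection of $\iota\iota^*$ on $[0,1/t)$. It has the same trace as the corresponding projection of $\iota^*\iota$, on whose range $\|f\|_\cA^2\le\|f\|^2/t$. Since $D\le p$, \eqref{low} shows that on this range the part $E>R^2$ carries at least half of $\|\Xi f\|^2=\|f\|^2$. Taking traces,
\[
\tr\Pi\le\frac2p\int_{R^2}^\infty D(\sqrt E)\,dE\lesssim e^{-bR}.
\]

For an integer $j\ge0$, let $g_j\in\cB$ have Fourier transform $E^{k-1}\mathbf 1_{[j,j+1]}$. Parseval's formula along each $T$-orbit and Lemma \ref{loc} give, for $g\in\cB$,
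\[
\sum_{\gamma}|\langle g,\gamma g_j\rangle_\cB|^2=C\sum_v\int_j^{j+1}|\hat g_v|^2dE\lesssim(j+1)^C\|g\|_\cB^2 .
\]
Applying this to the adjoint of the inclusion $\cB\subset\cA$ gives the same bound in $\cA$. Consequently
\[
\|\Pi g_j\|_\cA^2\lesssim(j+1)^Ce^{-bR},\qquad \|(1-\Pi)g_j\|^2\le t\,\|g_j\|_\cA^2\lesssim(j+1)^Ce^{2aR},
\]
where the second norm is that of $\cH$.

Given $n\ge1$, put $R_0^2=j+n+1$ and $R=2aR_0/(2a+b)$. Apply \eqref{low}, with $R_0$ in place of $R$, to $\Pi g_j$. We obtain
\[
\int_j^{j+1}\frac{|\hH_n(E+n)|^2E^{2k-2}}{\varrho(E+n)}dE\le\int_0^{R_0^2}|\tilde g_j|^2\frac{dE}\varrho\lesssim R_0^C\big(e^{2aR_0-bR}+e^{2aR}\big)=2R_0^C\,e^{\frac{4a^2}{2a+b}R_0}.
\]
By Lemma \ref{sup}, $\sigma\le2a^2/(2a+b)$. Letting $a$ decrease to $\sigma$ forces $\sigma=0$.

We may now take $a<2\pi b$ in \eqref{low}. For $f\in\cH$, this gives
\[
\|f\|^2=\|\Xi f\|^2\lesssim\sum_{R\in\mathbb N}e^{-4\pi bR}e^{2a(R+1)}\|f\|_\cA^2\lesssim\|f\|_\cA^2 .
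\]
So $\iota$ has closed range. Its range is dense by Proposition \ref{dim}, and the theorem follows.
\end{proof}

\begin{corollary}\label{col}
For every $E>0$, one has $\sum_{n\ge0}|\hH_n(E+n)|^2/\varrho(E+n)\lesssim E^{1-k}$.
\end{corollary}

\begin{proof}
Apply $\|f\|\lesssim\|f\|_\cB$ to functions with $\hat f$ supported in a short interval, and use \eqref{inv}. This gives the bound for almost every $E$. Each term is continuous, so it holds for all $E$.
\end{proof}

\section{The scalar product}\label{s5}

We can now state our main result.

\begin{theorem}[Verlinde's formula]\label{main}
Let $0<b<1$ and $p>0$.

(i) The function $y^{2-k}w$ is $\Gamma$-invariant. Equivalently, $Z_{\rm timelike}$ has modular weight $(1-h,1-h)$.

(ii) A holomorphic function $f$ on $\HH$ belongs to $\cH$ if and only if $\int_\HH|w|\,|f|^2dx\,dy<\infty$.

(iii) For all $f,g\in\cH$,
\[
\int_\HH w\,f\,\bar g\;dx\,dy=\int_0^\infty\tilde f(E)\,\overline{\tilde g(E)}\,\frac{dE}{\varrho(E)} .
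\]
In other words, \eqref{conj} holds on the once-punctured torus.
\end{theorem}

\begin{proof}
For a finite sum $\varphi=\sum_if_i\bar g_i$ with $f_i,g_i\in\cB$, put $[\varphi]=\sum_i\langle f_i,g_i\rangle_\cH$. This depends only on the function $\varphi$, and it is $\Gamma$-invariant.

For an integer $J\ge0$, let $\ell=k+J$ and
\[
\kappa_J(\tau,\tau_0)=\frac{\ell-1}{4\pi}\left(\frac{4yy_0}{|\tau-\bar\tau_0|^2}\right)^{\ell},\qquad u_J(\tau_0)=\big[\,y^{-k}\kappa_J(\cdot,\tau_0)\,\big].
\]
This makes sense because $y^J$ is a polynomial in $\tau$ and $\bar\tau$. The kernels $\kappa_J$ are invariant under $PSL_2(\R)$. They have mass one for the hyperbolic measure and form an approximate identity as $J\to\infty$. With $\Delta=y_0^2(\partial_{x_0}^2+\partial_{y_0}^2)$, they satisfy
\begin{equation}\label{step}
\kappa_{J+1}=\Big(1-\frac{\Delta}{\ell(\ell-1)}\Big)\kappa_J .
\end{equation}
Each $u_J$ is therefore smooth, $\Gamma$-invariant and satisfies \eqref{step}. It is also bounded, since $PSL_2(\R)$ acts unitarily on $\cB$ and the inclusion $\cB\subset\cH$ is bounded.

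The following lemma is proved in Appendix \ref{C}.

\begin{lemma}\label{PW}
As $J\to\infty$, the functions $u_J$ converge pointwise to $u=y^{2-k}w$. They are uniformly bounded on $\{y\ge1/2\}$.
\end{lemma}

Part (i) follows at once. By \eqref{wb}, it implies $|w|\lesssim\omega$ on $\HH$. Hence $\int wf\bar g$ is a bounded form on $\cA$.

Now let $\delta_J=u_J-\kappa_J*u$, where $*$ denotes hyperbolic convolution. These functions are bounded, $\Gamma$-invariant and satisfy \eqref{step}. Since $-\Delta\ge0$, their norms in $L^2(\Gamma\backslash\HH)$ are non-decreasing in $J$. These norms tend to $0$ by Lemma \ref{PW} and dominated convergence. Thus $\delta_0=0$.

This says that the two forms in (iii) agree when $f=g=(\tau-\bar\tau_0)^{-k}$, for every $\tau_0$. These functions are the reproducing kernels of $\cB$. By polarization in $\tau_0$, the forms agree on $\cB$. By Proposition \ref{dim} and Theorem \ref{HA}, they agree on $\cH$, which proves (iii).

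For (ii), it remains to show that $\|f\|_\cA^2\lesssim\int|w||f|^2$. High in the cusps, $|w|\asymp\omega$ by \eqref{wb} and (i). On a compact set, $|w|^{-\theta/(1-\theta)}$ is integrable for small $\theta>0$, because $w$ is real analytic and not identically zero. The mean value inequality for $|f|^{2\theta}$ and H\"older's inequality then bound $|f(\tau)|^2$ by $\int|w||f|^2$ over a small disc around $\tau$. Summing over the $\Gamma$-translates of a truncated fundamental domain concludes the proof.
\end{proof}

\section{Examples}\label{s6}

\subsection{The Liouville correlator as a Bergman kernel}

The reproducing kernel of $\cH$ is $K(\tau',\tau)=\int_0^\infty F_E(\tau')\overline{F_E(\tau)}\varrho(E)\,dE$. Its diagonal is $|\eta|^2$ times the spacelike Liouville one-point function. Theorem \ref{main} gives
\[
f(\tau')=\int_\HH K(\tau',\tau)\,f(\tau)\,w(\tau)\,dx\,dy\qquad(f\in\cH).
\]
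The spacelike correlator is thus the Bergman kernel of the timelike one.

\subsection{A sum rule for timelike blocks}

Take $f=g$ with $\hat f$ supported in a short interval. For almost every $E>0$, we obtain
\[
\int_0^\infty\!\!\int_0^1w(\tau)\,e^{-4\pi yE}\,dx\,dy=\sum_{n\ge0}\frac{\hH_n(E+n)^2}{\varrho(E+n)} .
\]

\appendix

\section{Proof of Lemma \ref{dual}}\label{A}

\subsection{Duality}

By \cite[Section 1]{FL},
\[
R_{rs}=\frac{\prod_{j,l}\big(ip+\frac12(jb+l/b)\big)}{2\prod'_{j,l}(jb+l/b)} .
\]
In the numerator, $j$ and $l$ are odd with $|j|<2r$ and $|l|<2s$. In the denominator, $1-r\le j\le r$ and $1-s\le l\le s$, omitting $(0,0)$ and $(r,s)$.

Consider the substitution $(b,p)\to(ib,ip)$, called the Virasoro--Wick rotation in \cite{RT}. It multiplies each factor by $i$ and changes the sign of $l$. The numerator has $4rs$ factors and is unchanged. The denominator has $4rs-2$ factors, which gives a sign $-1$. In addition, its row $l=s$ is replaced by the row $l=-s$, which gives $(-1)^{2r-1}$. Hence $R_{rs}$ is invariant, and \eqref{rec} becomes
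\[
\hH_n(E)=\sum_{rs\le n}\frac{R_{rs}\,\hH_{n-rs}(E_{rs})}{E_{rs}+rs-E}.
\]

By continuity we may assume that $b^2$ is transcendental. Let $A_n(E)$ be the sum in (i), with $A_0=1$. For $n\ge1$ it is rational and vanishes at infinity. Its poles are simple. The factors $H_j$ contribute the residue $R_{rs}A_{n-rs}(E_{rs}+rs)$ at $E=E_{rs}$. The factors $\hH_{n-j}$ contribute the residue $-R_{rs}A_{n-rs}(E_{rs}+rs-n)$ at $E=E_{rs}+rs-n$. By induction, both vanish unless $rs=n$. In that case the two poles coincide and the residues cancel. Thus $A_n=0$.

\subsection{Growth}

We estimate a sum over partitions, in the spirit of \cite{FM}. Let $E=P^2$, $a_{11}=a_{22}=0$ and $a_{12}=-a_{21}=2P$. After the substitution above, the AGT formula proved in \cite[(2.5), (2.6)]{FL} reads
\[
\hH(E;q)\prod_{n\ge1}(1-q^n)^{-2h}=\sum_{Y_1,Y_2}q^{|Y_1|+|Y_2|}\prod_{j,l=1}^2\prod_{\square\in Y_j}\left(1-\frac{1-h}{(\nu+b+ia_{jl})(\nu+b^{-1}+ia_{jl})}\right).
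\]
Here $\nu=b\,\mathrm{leg}_{Y_l}(\square)+b^{-1}\mathrm{arm}_{Y_j}(\square)$, and $\nu\ge0$ when $j=l$.

For $\re P\ge\varepsilon$, each denominator has modulus $\gtrsim1+(\nu-\im a_{jl})^2$. Along a row or a column of $Y_j$, the quantity $\nu$ decreases by at least $b$ at each step. The product over one row or column is therefore bounded.

A partition of size at most $n$ is covered by $\sqrt n$ rows and $\sqrt n$ columns. So each term of order $n$ is $O(e^{C\sqrt n})$. The number of such terms, and the coefficients of $\prod(1-q^n)^{2h}$, obey the same bound. This proves (ii).\qed

\section{Proof of Proposition \ref{model}}\label{B}

\subsection{The Kashaev transform}

By \cite{K,FT}, the operator $\Lambda$ is essentially self-adjoint on $\cD$, and it is diagonalized by the unitary map
\[
\cW u(P)=\int_{\R-i0}\Psi_P(t)u(t)\,dt,\qquad \Psi_P(t)=e^{-i\pi P^2}S_b(it\pm iP).
\]
The unimodular factor $e^{-i\pi P^2}$ is our choice. The operator $\Lambda_0'$ is obtained from $\Lambda$ by a linear canonical transformation, and $\Lambda_p'=e^{-2\pi ip\bz}\Lambda_0'e^{2\pi ip\bz}$. These transformations preserve $\cD$, so $\Lambda'_p$ is essentially self-adjoint on $\cD$ as well.

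Let $u\in\cD$. Lowering the contour shows that $\cW u$ is even and entire, with at most exponential growth in horizontal strips. Since this applies to all $\Lambda^nu$, it decays there faster than any exponential.

Let $\tau_\pm g(P)=g(P\pm ib/2)$ and $t'=t+ib/2$. The shift equation of $S_b$ gives
\[
\tau_\pm\Psi_P(t)=2i\,e^{i\pi b^2/4\pm\pi bP}\sinh\pi b(t'\mp P)\;\Psi_P(t').
\]
Since $\ee(\bz)u(t)=e^{-\pi b(t-ib/4)}u(t-ib/2)$, it follows that
\[
\cW\ee(\bz)u=\frac i{2\sinh2\pi bP}(\tau_+-\tau_-)\cW u .
\]
With $\zeta=e^{i\pi b^2/2}$, the Weyl relations give $\Lambda\ee(\bz)=\zeta\beta_++\zeta^{-1}\beta_-$ and $\ee(\bz)\Lambda=\zeta^{-1}\beta_++\zeta\beta_-$. Solving for $\beta_\pm$, we find $\cW\Lambda_p'=M\cW$ on $\cD$, where
\[
M=\frac{\sinh(2\pi bP+2\delta)}{\sinh2\pi bP}\,\tau_++\frac{\sinh(2\pi bP-2\delta)}{\sinh2\pi bP}\,\tau_-,\qquad \delta=\frac{i\pi b(Q-\alpha)}2 .
\]

\subsection{The flip}

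Use the representation in which $\bz$ is multiplication by $z$ and $\ee(\bx)$ is the shift by $ib/2$. The space $\cD$ keeps the same form, and
\begin{align*}
\Lambda u&=u(z+\tfrac{ib}2)+\big(1+\ee(-2z+\tfrac{ib}2)\big)u(z-\tfrac{ib}2),\\
\Lambda_0'u&=\ee(z+\tfrac{ib}4)\,u(z+\tfrac{ib}2)+2\cosh2\pi b(z-\tfrac{ib}4)\,u(z-\tfrac{ib}2).
\end{align*}
Define $\bF u(z)=s_b(-2z)u(-z)$. This is a unitary involution that anticommutes with $\bz$.

Since $b/2<Q/4$, the function $\bF u$ is holomorphic with Gaussian decay in $|\im z|\le b/2$ for $u\in\cD$. It therefore lies in the domain of $\Lambda_0'$, and \eqref{sb} gives $\Lambda_0'\bF u=\bF\Lambda u$. Hence $\bS'_p=\cW e^{-2\pi ip\bz}\bF\cW^{-1}$ is a unitary involution that conjugates $2\cosh2\pi bP$ into $\overline M=\cW\Lambda_p'\cW^{-1}$.

\subsection{Comparison with the modular kernel}

The function $\mathcal R(P,P')$ is even, holomorphic and bounded for $|\im P'|\le b/2$. It is an eigenfunction of $M$ in the variable $P'$ \cite{Ru}, and we recall why.

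Put $r(v)=\cosh(v+\delta)/\cosh(v-\delta)$. Comparing residues and limits in $v$ gives
\[
\frac{\sinh(2u+2\delta)\,r(v-u)+\sinh(2u-2\delta)\,r(v+u)}{\sinh2u}=1+r(v-u)\,r(v+u).
\]
With $u=\pi bP'$ and $v=\pi bt$, this says that $M$ acts on $S_b(\frac\alpha2\pm iP'\pm it)$ as the sum of the two shifts $t\to t\pm ib/2$. Shifting the contour yields $M\mathcal R=2\cosh(2\pi bP)\mathcal R$.

Let $g_1,g_2$ be even and holomorphic in $|\im P|\le b/2$. Assume that one is bounded and the other decays faster than any exponential. Another contour shift gives
\[
\int_0^\infty(Mg_1)\,\overline{g_2}\;m\,dP=4\int_\R\cosh\frac{2\pi P}b\,\cosh2\pi b(P+\tfrac p2)\;g_1(P+\tfrac{ib}4)\,\overline{g_2(P+\tfrac{ib}4)}\,dP,
\]
and the right-hand side is Hermitian. Take $g_1\in\cW\cD$ and $g_2=\bS_pg$, with $g$ compactly supported. By essential self-adjointness, $\bS_pg$ lies in the domain of $\overline M$, and $\overline M\bS_pg=\bS_p(2\cosh(2\pi bP)g)$. So $\bS_p$ also conjugates $2\cosh2\pi bP$ into $\overline M$.

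The spectrum is simple, and therefore $\bS_p'=\bS_p\,\epsilon(P)$ for a unimodular function $\epsilon$. Both operators are involutions, so $\epsilon(P)\epsilon(P')\mathcal R(P,P')=\mathcal R(P,P')$. Since $\mathcal R$ is analytic and not identically zero, $\epsilon$ is a constant equal to $\pm1$.

By \eqref{ST}, one has $\epsilon=e^{-i\pi k/2}(\bS_p'T)^3$. The right-hand side is strongly continuous in $p\in\R$, so the sign does not depend on $p$. We absorb it into $\bF$.\qed

\section{Proof of Lemma \ref{PW}}\label{C}

All estimates below are uniform for $y_0$ above any fixed positive number.

If $\hat f$ and $\hat g$ are $O(E^{k-1}e^{-\varepsilon E})$, then \eqref{inv}, \eqref{lap} and Plancherel's formula give
\[
\langle f,g\rangle_\cH=\sum_{n,n'}\int_N^\infty t_{nn'}(E)\,\hat f(E-n)\,\overline{\hat g(E-n')}\,dE=\sum_{n,n'}\int_\HH w_{nn'}f\bar g\,dx\,dy .
\]
The sums converge absolutely by Corollary \ref{col}. This applies to the functions $(\tau-\bar\tau_0)^{-k-j}$, with $0\leq j\leq J$, out of which $y^{-k}\kappa_J$ is built. Hence
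\[
u_J=\sum_{n,n'}I_{nn'},\qquad I_{nn'}=\kappa_J*(y^{2-k}w_{nn'}).
\]
By \eqref{wb}, each $I_{nn'}$ is bounded uniformly in $J$ and tends to $y^{2-k}w_{nn'}$. We split the sum at $N=J^2$.

\subsection{Case $N\le J^2$}

Under the probability measure $\kappa_J\,dx\,dy/y^2$, the ratio $r=y/y_0$ has density proportional to $r^{\ell-2}(1+r)^{1-2\ell}$. It is thus distributed as $G_{\ell-1}/G_\ell$, for independent gamma variables with the indicated shape parameters. For $A>0$,
\[
\E\,e^{-Ar}=\E\Big(1+\frac A{G_\ell}\Big)^{1-\ell}\le\Big(1+\E\Big(\frac{G_\ell}{2\ell}\Big)^{\ell-1}\Big)\Big(1+\frac A{2\ell}\Big)^{1-\ell}\le2\Big(1+\frac A{2\ell}\Big)^{1-\ell}.
\]
So \eqref{wb} gives $|I_{nn'}|\lesssim e^{C\sqrt N}(1+\varepsilon N/\ell)^{1-\ell}$ for some $\varepsilon>0$.

The function $N\mapsto(\ell-1)N^{-1/2}\log(1+\varepsilon N/\ell)$ is unimodal. As $J\to\infty$, it tends to $\varepsilon\sqrt{N_0}$ at a fixed $N_0$, and to infinity at $N=J^2$. Choosing $N_0$ large, we obtain $|I_{nn'}|\lesssim e^{-\sqrt N}$ for all $N\le J^2$ and all large $J$. By dominated convergence, this part of the sum is uniformly bounded and tends to $y^{2-k}w$.

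\subsection{Case $N>J^2$}

Write $y^{-k}\kappa_J=\frac{\ell-1}{4\pi}\,y^J|g|^2$, with $g=\big(2i\sqrt{y_0}/(\tau-\bar\tau_0)\big)^\ell$. Differentiating \eqref{lap} $J$ times gives
\begin{equation}\label{Inn}
I_{nn'}=\frac{\ell-1}{4\pi}\,(-4\pi)^{-J}\int_N^\infty t_{nn'}^{(J)}(E)\,\hat g(E-n)\,\overline{\hat g(E-n')}\,dE .
\end{equation}
The function $|\hat g(E)|=(4\pi\sqrt{y_0})^\ell E^{\ell-1}e^{-2\pi y_0E}/\Gamma(\ell)$ is unimodal. Hence
\begin{equation}\label{gsum}
\sup_{0\le E\le1}\ \sum_{j\ge0}|\hat g(E+j)|\le\|\hat g\|_1+\|\hat g\|_\infty\le C^\ell .
\end{equation}

Fix the difference $n-n'$, and let $\sum'$ denote the sum over the remaining index with $N>J^2$. By Corollary \ref{col} and the Cauchy--Schwarz inequality,
\begin{equation}\label{real}
\sum\nolimits'|t_{nn'}(N+a)|\lesssim1\qquad(a\ge1),
\end{equation}
uniformly in $a$ and $n-n'$. We extend this bound to complex arguments by a two-constants argument.

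Consider $t_{nn'}(N+a+\zeta^2)e^{iA\zeta}$ in the strip $0\le\im\zeta\le\sqrt N/2$. There the argument of $t_{nn'}$ has real part at least $3N/4$, so $|t_{nn'}|\lesssim e^{C\sqrt N}$ by Lemma \ref{dual}(ii). For a large fixed $A$, the function is thus $O(e^{-\sqrt N})$ on the upper edge. The harmonic measure of the strip on its lower edge is dominated by that of the half-plane, which we denote by $\mu_\zeta$. Therefore
\[
|t_{nn'}(N+a+\zeta^2)|\lesssim e^{A\im\zeta}\left(\int_\R|t_{nn'}(N+a+s^2)|\,d\mu_\zeta(s)+e^{-\sqrt N}\right).
\]
The measure $\mu_\zeta$ does not depend on $N$. Summing with \eqref{real} gives $\sum'|t_{nn'}(N+a+z)|\lesssim e^{AJ/2}$ for $|z|\le J^2/4$.

Cauchy's formula on a circle of radius $J^2/8$ now yields, for every $E>0$,
\[
\sum\nolimits'\big|t^{(J)}_{nn'}(N+E)\big|\lesssim J!\,(8/J^2)^J\,e^{AJ/2}\le(C/J)^J .
\]
Insert this in \eqref{Inn} and sum over $n-n'$ using \eqref{gsum}. We obtain $\sum_{N>J^2}|I_{nn'}|\lesssim(C/J)^J$, which tends to $0$. This completes the proof.\qed

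\begin{thebibliography}{99}
\bibitem{BGKRX} G.~Baverez, C.~Guillarmou, A.~Kupiainen, R.~Rhodes, Y.~Xie, ``Virasoro conformal blocks and modular functor from Liouville CFT'', arXiv:2610.03540, 2026.
\bibitem{Bo} B.H.~Bowditch, ``A proof of McShane's identity via Markoff triples'', \textit{Bull. London Math. Soc.} \textbf{28}, 1996.
\bibitem{CF} L.~Chekhov, V.V.~Fock, ``Quantum Teichm\"uller space'', arXiv:math/9908165, 1999.
\bibitem{CEMR} S.~Collier, L.~Eberhardt, B.~M\"uhlmann, V.A.~Rodriguez, ``The Virasoro minimal string'', arXiv:2309.10846, 2023.
\bibitem{CEZ} S.~Collier, L.~Eberhardt, M.~Zhang, ``Solving 3d gravity with Virasoro TQFT'', arXiv:2304.13650, 2023.
\bibitem{DKKSS} P.~Di Francesco, R.~Kedem, S.~Khoroshkin, G.~Schrader, A.~Shapiro, ``Ruijsenaars wavefunctions as modular group matrix coefficients'', arXiv:2402.14214, 2024.
\bibitem{Eb} L.~Eberhardt, ``Notes on crossing transformations of Virasoro conformal blocks'', arXiv:2309.11540, 2023.
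\bibitem{FT} L.D.~Faddeev, L.A.~Takhtajan, ``On the spectral theory of one functional-difference operator from conformal field theory'', arXiv:1408.0307, 2014.
\bibitem{FL} V.A.~Fateev, A.V.~Litvinov, ``On AGT conjecture'', \textit{JHEP} \textbf{02}, 014, 2010.
\bibitem{FM} G.~Felder, M.~M\"uller-Lennert, ``Analyticity of Nekrasov partition functions'', \textit{Commun. Math. Phys.} \textbf{364}, 2018.
\bibitem{GRS} P.~Ghosal, G.~Remy, X.~Sun et al., work on the crossing kernels of Virasoro conformal blocks, 2025, as reported in \cite[Section 11]{GRW}.
\bibitem{GHJ} F.~Goodman, P.~de la Harpe, V.~Jones, \textit{Coxeter Graphs and Towers of Algebras}, Springer, 1989.
\bibitem{GKRV} C.~Guillarmou, A.~Kupiainen, R.~Rhodes, V.~Vargas, ``Segal's axioms and bootstrap for Liouville theory'', arXiv:2112.14859, 2021.
\bibitem{GRW} C.~Guillarmou, R.~Rhodes, B.~Wu, ``Conformal bootstrap for surfaces with boundary in Liouville CFT. Part II: spectral resolution and bootstrap'', arXiv:2610.03539, 2026.
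\bibitem{HJS} L.~Hadasz, Z.~Jask\'olski, P.~Suchanek, ``Recursive representation of the torus 1-point conformal block'', arXiv:0911.2353, 2009.
\bibitem{K} R.M.~Kashaev, ``On the spectrum of Dehn twists in quantum Teichm\"uller theory'', arXiv:math/0008148, 2000.
\bibitem{McS} G.~McShane, ``Simple geodesics and a series constant over Teichm\"uller space'', \textit{Invent. Math.} \textbf{132}, 1998.
\bibitem{Mi} M.~Mirzakhani, ``Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces'', \textit{Invent. Math.} \textbf{167}, 2007.
\bibitem{Ra} F.~R\u adulescu, ``The $\Gamma$-equivariant form of the Berezin quantization of the upper half plane'', \textit{Mem. Amer. Math. Soc.} \textbf{133}, 1998.
\bibitem{RS} S.~Ribault, R.~Santachiara, ``Liouville theory with a central charge less than one'', \textit{JHEP} \textbf{08}, 109, 2015.
\bibitem{RT} S.~Ribault, I.~Tsiares, ``On the Virasoro fusion kernel at $c=25$'', arXiv:2310.09334, 2023.
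\bibitem{Ru} S.~Ruijsenaars, ``A relativistic conical function and its Whittaker limits'', \textit{SIGMA} \textbf{7}, 101, 2011.
\bibitem{T} J.~Teschner, ``From Liouville theory to the quantum geometry of Riemann surfaces'', arXiv:hep-th/0308031, 2003.
\bibitem{V} H.~Verlinde, ``Conformal field theory, two-dimensional quantum gravity and quantization of Teichm\"uller space'', \textit{Nucl. Phys. B} \textbf{337}, 1990.
\end{thebibliography}
\end{document}
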